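# Sharp Bounds on Path-Specific Effects with Any Number of Causally Ordered Mediators

Claude

*Autonomous unpublished manuscript*

## Abstract

A treatment that acts through $K$ causally ordered mediators can reach the outcome along $2^K$ paths. Under Pearl's nonparametric structural equation model, the effects of only two of these paths are identified. Sharp bounds for the others are known when $K=2$. We obtain them for every $K$ when the mediators are continuous. They are given by a backward recursion in which each step is an optimal transport problem. The result covers every path-specific effect in the sense of Pearl (2001), including serial mediation, and yields the joint identified set of a decomposition of the average treatment effect into all $2^K$ paths. The main step is to show that couplings chosen separately for each counterfactual history can be approximated within one structural model that reproduces the observed distribution exactly. We also give a necessary and sufficient condition for point identification, and one-step estimators of the bounds. Continuity cannot be dropped: with three discrete mediators, computing the sharp bounds is NP-hard.

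## 1 Introduction

Many scientific hypotheses describe a chain of events: a treatment changes one variable, that variable changes another, and the outcome responds to the last link. Nested counterfactuals give such hypotheses a meaning that does not depend on linear models (Robins and Greenland, 1992; Pearl, 2001; Shpitser, 2013; Daniel et al., 2015). The resulting path-specific effects (PSEs), however, are seldom identified. Even in a nonparametric structural equation model (NPSEM) with independent errors, identification fails when a mediator must respond to different treatment levels on different paths (Avin et al., 2005).

Zhou (2022) developed the estimation theory for the PSEs that escape this problem with $K$ ordered mediators. These effects split the average treatment effect (ATE) into $K+1$ parts, according to the first mediator that a path visits. They do not say what happens after that first step, and Zhou closes by pointing to serial mediation as an important question outside the framework. One response is to add assumptions (Albert and Nelson, 2011). Another is to change the estimand (Lin and VanderWeele, 2017; Díaz, 2024), although the substitutes can lack a mechanistic interpretation and can differ from the natural effects in sign and ranking (Miles, 2023; Le et al., 2026).

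A third response is to ask what the data imply about the original effects. For two mediators, bounds were given by Tchetgen Tchetgen and Phiri (2014) and Miles et al. (2017) in discrete settings. In the work closest to ours, Levis and Bonvini (2026) show that the sharp bounds for two general mediators solve an optimal transport problem, and they develop efficient estimators. For fully discrete models, bounds can also be sought by generic nonconvex programming (Zhang et al., 2022; Duarte et al., 2024). To our knowledge, no characterization is available for three or more mediators with continuous components.

The third mediator brings a new obstacle. With two mediators, the only relevant unknown is the joint law of $M_1(0)$ and $M_1(1)$, and any coupling of their marginals is possible. With three, the outcome can depend on both $M_2(0,M_1(0))$ and $M_2(0,M_1(1))$. These are two values of *the same* random function. The least favorable couplings for different pairs of arguments may contradict one another, so optimizing pair by pair need not give sharp bounds.

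We show that this obstacle disappears for continuous mediators. For a class of counterfactual queries that we call tree-like, the NPSEM restricts the joint law of the counterfactuals, up to closure, only through one conditional marginal for each counterfactual (Theorem 1). The sharp bounds then follow by dynamic programming (Theorem 2). The class contains all the PSEs of Pearl (2001) and Avin et al. (2005), all differences between two of them, and full decompositions of the ATE into $2^K$ paths. We also determine when the bounds collapse to a point (Theorem 3), and we extend Zhou's one-step estimator to the bounds (Theorem 4).

The recursion is of the kind used in adapted optimal transport (Pflug and Pichler, 2012; Backhoff et al., 2017; Cheridito and Eckstein, 2025), where density of deterministic couplings is also known (Beiglböck et al., 2022). In that literature, each of the coupled processes has its own mechanism. Here all copies of a mediator must come from one equation, which is not told which copy it is producing. De Lara (2025) has emphasized that not every coupling arises from a structural model. Our construction of such a model adapts the skew-product device of ergodic theory.

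Section 2 presents the identification results and Section 3 the estimators. Section 4 applies the results to particular estimands, and Section 5 shows what fails without our conditions. Proofs are in the Supplementary Materials.

## 2 Notation, Definitions, and Partial Identification

We observe covariates $X$, a binary treatment $A$, ordered and possibly multivariate mediators $M_1,\ldots,M_K$, and an outcome $Y$. Their joint law is $P$. An overbar denotes a history, as in $\overline M_k=(M_1,\ldots,M_k)$.

### 2.1 The Case of Three Causally Ordered Mediators

Consider the path $A\to M_1\to M_2\to M_3\to Y$, and ignore covariates. Write $M_1^a=M_1(a)$, $M_2^0=M_2(0,M_1^0)$ and $M_2^*=M_2(0,M_1^1)$. The natural effect of this path is

$$
\tau=\mathbb E\big[Y\big(0,M_1^0,M_2^0,M_3(0,M_1^0,M_2^*)\big)\big]-\mathbb E[Y(0)].
$$

Suppose that $M_2$ and $M_3$ are binary and that, among the untreated,

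$$
\mathbb E[M_2|M_1]=s(M_1),\qquad \mathbb E[M_3|\overline M_2]=\alpha_0+\alpha M_2,\qquad \mathbb E[Y|\overline M_3]=M_3(\beta-\kappa M_2).
$$

Independence of the errors gives

$$
\tau=\alpha\big\{\beta\,\mathbb E[s(M_1^1)-s(M_1^0)]+\kappa\Pr(M_2^0=1,M_2^*=0)\big\}.
$$

Only the last probability is unidentified. Given $(M_1^0,M_1^1)=(m,m')$, it lies between $\{s(m)-s(m')\}_+$ and $\min\{s(m),1-s(m')\}$. Let $Q_a$ be the quantile function of $s(M_1)$ given $A=a$. Optimizing over the coupling of $M_1^0$ and $M_1^1$ by monotone rearrangement gives

$$
\int_0^1\{Q_0(u)-Q_1(u)\}_+\,du\le\Pr(M_2^0=1,M_2^*=0)\le\int_0^1\min\{Q_0(u),1-Q_1(1-u)\}\,du. \tag{1}
$$

These bounds need not be sharp. If $s\equiv1/2$, the upper bound is $1/2$. Suppose also that $M_1$ is uniform on three points in both arms. The random set $S=\{m:M_2(0,m)=1\}$ is independent of $(M_1^0,M_1^1)$. Given $S$, the probability that $M_1^0\in S$ and $M_1^1\notin S$ is at most $\min(|S|,3-|S|)/3\le1/3$. By contrast, Theorem 2 below shows that (1) is sharp whenever $M_1$ is continuous.

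### 2.2 The Case of $K$ Causally Ordered Mediators

**Assumption 1 (NPSEM).** For measurable functions $f_0,\ldots,f_{K+1}$,

$$
A=f_0(X,U_0),\qquad M_k=f_k(X,A,\overline M_{k-1},U_k),\qquad Y=f_{K+1}(X,A,\overline M_K,U_{K+1}),
$$

where $X,U_0,\ldots,U_{K+1}$ are mutually independent.

We call a value $i$ of $(A,\overline M_{k-1})$ an *input* to the $k$th equation.

**Assumption 2 (Positivity and regularity).** $X$ and the mediators take values in Polish spaces, and $\pi(a|x)=\Pr(A=a|X=x)>0$. Given $X=x$ and input $i$, $M_k$ has a positive, jointly continuous density $p_k(m|x,i)$ with respect to a probability measure $\nu_k$ of full support. $Y$ is bounded, and $\mu(x,a,\overline m_K)=\mathbb E[Y|x,a,\overline m_K]$ is continuous.

Positive densities are required because nested counterfactuals combine mediator values from different histories. Assumption 2 allows discrete, Gaussian and mixed mediators. We call $M_k$ *continuous* if $\nu_k$ has no atoms, so one continuous component is enough. An NPSEM is *compatible* if it generates $P$. The *identified set* of a parameter consists of its values in all compatible NPSEMs.

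To index the nested counterfactuals, let $\mathcal T_0=\{0,1\}$ and $\mathcal T_k=\mathcal T_0\times\cdots\times\mathcal T_{k-1}$. For a *term* $t=(t_0,\ldots,t_{k-1})\in\mathcal T_k$, define

$$
I^t=(t_0,M_1^{t_1},\ldots,M_{k-1}^{t_{k-1}}),\qquad M_k^t=f_k(X,I^t,U_k).
$$

We call $M_k^t$ a *copy* of $M_k$. For $t\in\mathcal T_{K+1}$, define $Y^t$ in the same way and put $\psi_t=\mathbb E[Y^t]$. Equivalently, a term in $\mathcal T_k$ assigns a treatment level to each path from $A$ to the $k$th variable, and $t_j$ is its restriction to the paths whose previous vertex is the $j$th variable. Every PSE is a contrast among the $2^{2^K}$ means $\psi_t$.

A *family* of depth $R\le K$ is a sequence of nonempty sets $T_k\subset\mathcal T_k$, $1\le k\le R$, such that $t\in T_k$ implies $t_j\in T_j$. We set $T_0=\mathcal T_0$ and $Z_k=(M_k^t)_{t\in T_k}$. The *width* of the family is $\max_{1\le k\le R}|T_k|$.

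**Definition 1.** A law $\gamma$ of $(X,\overline Z_R)$ is a *sequential coupling* if $X\sim P_X$ and, for all $k\le R$ and $t\in T_k$, the conditional density of $M_k^t$ given $(X,\overline Z_{k-1})$ is $p_k(\cdot|X,I^t)$. The set of sequential couplings is denoted by $\Gamma$.

In a sequential coupling, the dependence among the copies of $M_k$ can be chosen freely for every history $\overline Z_{k-1}$. Nothing requires these choices to come from a single function $f_k$.

For distinct $t,t'\in T_k$, let $j$ be the largest index with $t_j\ne t_j'$. We call the pair $\{t_j,t'_j\}\subset T_j$ the *label* of $\{t,t'\}$, at level $j$.

**Definition 2.** A family is *tree-like* if each $T_k$ has a spanning tree with the following property: for every $j<k$, the level-$j$ labels of its edges are distinct and form a forest on $T_j$.

Every family of width at most three is tree-like, as are the much wider families needed for full decompositions (Section 4).

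**Theorem 1.** *Suppose that Assumptions 1 and 2 hold.*

1. *$\Gamma$ is convex and weakly compact, and it contains the law of $(X,\overline Z_R)$ under every compatible NPSEM.*
2. *If the family is tree-like and $M_1,\ldots,M_{R-1}$ are continuous, these laws are weakly dense in $\Gamma$.*

The idea behind part 2 is that a continuous mediator can carry a uniformly distributed tag in its fine digits. A later equation can use the tag to permute the values of its own error. This leaves the observed conditional distribution unchanged. Yet the *relative* permutation between two copies can be arbitrary, and it determines their coupling. The proof arranges these relative permutations simultaneously for all copies and histories, including histories that no single input reveals.

Now let $c(x,\overline z_R)$ be bounded and continuous. Let $\Pi_k(x,\overline z_{k-1})$ be the set of joint laws for $Z_k$ whose marginal densities are $p_k(\cdot|x,i^t)$, $t\in T_k$. Starting from $V_R^+=c$, define

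$$
V_{k-1}^+(x,\overline z_{k-1})=\max_{\lambda\in\Pi_k(x,\overline z_{k-1})}\int V_k^+(x,\overline z_{k-1},z_k)\,\lambda(dz_k),\qquad k=R,\ldots,1. \tag{2}
$$

Define $V_k^-$ with minima in place of maxima, and put $\theta^\pm=\mathbb E[V_0^\pm(X)]$.

**Theorem 2.** *Under Assumptions 1 and 2, $\theta^-\le\mathbb E[c(X,\overline Z_R)]\le\theta^+$. If the family is tree-like and $M_1,\ldots,M_{R-1}$ are continuous, then:*

1. *the bounds are sharp, in that the identified set is an interval with endpoints $\theta^-$ and $\theta^+$;*
2. *for vector-valued $c$, the closure of the identified set is the compact convex set $\{v: b^\top v\le\theta^+(b^\top c)\text{ for all }b\}$.*

We do not claim that an NPSEM attains the endpoints.

For a contrast $\sum_tb_t\psi_t$, take the smallest family containing the arguments of the terms $t$. The last mediator can be integrated out, so we use $R=K-1$ and

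$$
c=\sum_tb_t\int\mu\big(X,t_0,M_1^{t_1},\ldots,M_{K-1}^{t_{K-1}},m\big)\,p_K(m|X,I^{t_K})\,\nu_K(dm). \tag{3}
$$

Thus *only $M_1,\ldots,M_{K-2}$ need to be continuous*. For $K=2$ no continuity is needed, and (2) is the transport problem of Levis and Bonvini (2026). If there is one copy of each mediator, (2) is the iterated regression that defines Zhou's generalized mediation functional.

The recanting witness criterion says whether a PSE is identified for every $P$. Theorem 2 lets us say whether it is identified at a given $P$. Let $V_k^0$ be defined by (2), with the product measure in place of the maximizing $\lambda$.

**Theorem 3.** *Under the conditions for sharpness in Theorem 2, $\mathbb E[c]$ is point identified if and only if, for every $k\le R$, every $x$ in the support of $P_X$ and every $\overline z_{k-1}$, the function $z_k\mapsto V_k^0(x,\overline z_{k-1},z_k)$ is a sum of functions of single copies. Its value is then $\mathbb E[V_0^0(X)]$.*

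This condition involves only the observed law. It is a necessary and sufficient counterpart to no-interaction assumptions such as that of Tchetgen Tchetgen and VanderWeele (2014). For example, it holds if the mediators are bounded vectors and all conditional means are affine in the earlier mediators, since each $V_k^0$ is then affine. The structural equations themselves need not be linear.

## 3 Estimation

We consider the upper bound for $\sum_tb_t\psi_t$; the lower bound follows by changing signs. In this section we start (2) at $R=K$ with $c=\sum_tb_t\mu(X,I^t)$. This gives the same bound, because its first step reproduces (3).

Let $\Lambda$ be the product of $P_X$, counting measure on $\{0,1\}$, and $\nu_1,\ldots,\nu_K$. Norms and inner products are in $L_2(\Lambda)$ unless stated otherwise. Write $H_k=(A,\overline M_{k-1})$, and let $g_k=\pi\prod_{j<k}p_j$ be its density given $X$.

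Let $\gamma$ be a sequential coupling that attains $\theta^+$. Let $\phi_k^t(x,\overline z_{k-1},m)$ be optimal dual potentials for (2), meaning that

$$
\sum_{t\in T_k}\phi_k^t(x,\overline z_{k-1},m^t)\ge V_k^+(x,\overline z_k),\qquad
\sum_{t\in T_k}\int\phi_k^t\,p_k(\cdot|x,i^t)\,d\nu_k=V_{k-1}^+(x,\overline z_{k-1}). \tag{4}
$$

They exist for each history by Kantorovich duality (Kellerer, 1984). Define $r_k[\gamma,\phi]$, a function of $(x,i,m)$, by requiring that for all bounded $h$,

$$
\langle r_k[\gamma,\phi],h\rangle=\sum_{t\in T_k}\mathbb E_\gamma\int\phi_k^t(X,\overline Z_{k-1},m)\,h(X,I^t,m)\,\nu_k(dm),\qquad k\le K.
$$

Define $r_{K+1}[\gamma,\phi]$, which does not depend on $\phi$, by $\langle r_{K+1},h\rangle=\sum_tb_t\mathbb E_\gamma[h(X,I^t)]$. These functions are computed conditionally on $X$ and do not involve $P_X$. Put

$$
\varphi=V_0^+(X)+\sum_{k=1}^K\frac{r_k(X,H_k,M_k)-\int r_k(X,H_k,m)\,p_k(m|X,H_k)\,\nu_k(dm)}{g_k(X,H_k)}
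+\frac{r_{K+1}(X,H_{K+1})}{g_{K+1}(X,H_{K+1})}\{Y-\mu(X,H_{K+1})\}.
$$

With one copy of each mediator, $\varphi-\theta^+$ is Zhou's efficient influence function.

We use cross-fitting with a fixed number of equal folds (Chernozhukov et al., 2018). Outside each fold, fit $\hat\pi$, $\hat p_k$ and $\hat\mu$, and solve (2) to obtain $\hat V_k^+$, $\hat\gamma$, $\hat\phi$ and $\hat r_k=r_k[\hat\gamma,\hat\phi]$. The estimator $\hat\theta^+$ is the average of $\hat\varphi$ over the held-out observations. Ji et al. (2023) and Levis and Bonvini (2026) use duality to estimate bounds in one-stage problems. Define

$$
e_k=\|\hat p_k-p_k\|\ (k\le K),\qquad e_{K+1}=\|\hat\mu-\mu\|,
$$

$$
d_k=\|\hat g_k-g_k\|+\|\hat r_k-r_k[\gamma,\hat\phi]\|+\|\hat r_k-r_k[\hat\gamma,\phi]\|.
$$

**Theorem 4.** *Suppose that the true and fitted functions satisfy Assumption 2. For a constant $B$, suppose that the true and fitted propensities and densities lie in $[1/B,B]$, and that $\hat\mu$, $\phi$ and $\hat\phi$ are measurable and bounded by $B$. Then:*

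1. *In each fold, $|P\hat\varphi-\theta^+|\le C\sum_{k=1}^{K+1}d_ke_k$ for a constant $C$. Moreover, $\hat\theta^+-\theta^+=O_p(n^{-1/2}+\sum_ke_k)$, where $e_k$ is maximized over folds.*
2. *If $\sum_kd_ke_k=o_p(n^{-1/2})$ and $P(\hat\varphi-\varphi)^2=o_p(1)$ in each fold, then $\sqrt n(\hat\theta^+-\theta^+)$ converges in law to $N(0,\operatorname{Var}\varphi)$, and the sample variance of $\hat\varphi$ is consistent.*

Part 1 does not require unique or stable transport solutions. Part 2 requires the fitted couplings and potentials to converge. This is a high-level condition, which we do not verify for particular learners and which can fail when optimal couplings are not unique.

## 4 Special Cases

Throughout this section, Assumptions 1 and 2 hold and $M_1,\ldots,M_{K-2}$ are continuous.

### 4.1 Effects Transmitted by a Subgraph

Pearl (2001) and Avin et al. (2005) define the PSE of any subgraph $\mathcal G$ as follows. Set $A^*=1$. Evaluate the equations in order, passing the starred value of a parent along edges in $\mathcal G$, and its value under $A=0$ along all other edges. The effect is $\mathbb E[Y^*-Y(0)]$. Examples include the natural effect of any single path and the natural direct effect with respect to any subset of the mediators.

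**Corollary 1.** *For every $K$, (2) and (3) give sharp bounds on the PSE of any subgraph, using only two-marginal transport problems. They also give sharp bounds on the difference between the PSEs of any two subgraphs. When $K\le3$, they give sharp bounds on the effect of any single path under any choice of reference levels for the other paths.*

For $K=3$, the last statement covers all 128 definitions of each of the eight path effects.

### 4.2 Serial Mediation

For the path through all $K$ mediators, the recursion needs to remember only the untreated history and one further value. Start from

$$
v_K(x,\overline m_K,m')=\mu(x,0,\overline m_{K-1},m')-\mu(x,0,\overline m_K).
$$

For $k=K,\ldots,2$, let $v_{k-1}(x,\overline m_{k-1},m')$ be the maximum of

$$
\int v_k(x,\overline m_{k-1},m_k,m_k')\,\lambda(dm_k,dm'_k)
$$

over couplings $\lambda$ of $p_k(\cdot|x,0,\overline m_{k-1})$ and $p_k(\cdot|x,0,\overline m_{k-2},m')$. Finally, maximize the integral of $v_1$ over couplings of $p_1(\cdot|x,0)$ and $p_1(\cdot|x,1)$, and average over $X$. The result is the sharp upper bound on the serial effect. Minima give the sharp lower bound.

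### 4.3 Decomposition of the ATE into All Paths

For each partial path from $A$, fix an order on its possible next vertices. Compare two paths at the point where they separate. We call the resulting order $\omega_1,\ldots,\omega_{2^K}$ *depth-first*. Let $t(r)$ assign 1 to the first $r$ paths and 0 to the others. Then

$$
\mathrm{ATE}=\sum_{r=1}^{2^K}\tau_r,\qquad\tau_r=\psi_{t(r)}-\psi_{t(r-1)}. \tag{5}
$$

If later vertices always come first, grouping the $\tau_r$ by the first mediator on the path recovers Zhou's $K+1$ cumulative effects.

**Corollary 2.** *For every $K$ and every depth-first order, part 2 of Theorem 2 gives the closure of the joint identified set of $(\tau_1,\ldots,\tau_{2^K})$. The same holds for the vector of the $2^K$ natural single-path effects.*

The joint set contains more information than the separate intervals. For instance, it gives sharp bounds on every difference $\tau_r-\tau_{r'}$, and hence shows which pairs of paths the data can rank.

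### 4.4 The Proportion Helped Through a Path

Suppose that $Y$ is binary with $0<\mu<1$, and that all $K$ mediators are continuous. We may treat $Y$ as a further mediator and take $R=K+1$. For any subgraph, Theorem 2 then gives sharp bounds on $\Pr\{Y^*>Y(0)\}$. If $\mu^*$ and $\mu^0$ denote $\mu$ at the two inputs, the first step of the recursion is $V_K^-=(\mu^*-\mu^0)_+$ and $V_K^+=\min(\mu^*,1-\mu^0)$.

## 5 Limits of the Recursion

Neither condition for sharpness can simply be omitted. We begin with a family of width four.

Let $K=3$, with no covariates. Let $A$, $M_1$ and $M_2$ be independent, with $M_1$ uniform on $[0,1]$ and $M_2$ uniform on $\{-1,1\}$. Let $M_3\in\{-1,1\}$ have conditional mean $M_2/2$, and let $Y=M_2M_3$. For $a\in\{0,1\}$, put

$$
\chi(a)=\mathbb E\big[Y\big(0,M_1^a,M_2(0,M_1^a),M_3(0,M_1^a,M_2(1,M_1^a))\big)\big]
=\tfrac12\mathbb E[M_2(0,M_1^a)\,M_2(1,M_1^a)].
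$$

In every compatible NPSEM, $M_1^0$ and $M_1^1$ have the same law and are independent of $U_2$. Hence $\chi(1)-\chi(0)=0$. A sequential coupling can make one pair of copies of $M_2$ equal and the other pair opposite, so the recursion returns $[-1,1]$. Width three is therefore the largest width that always guarantees sharpness.

For discrete mediators, Section 2.1 showed that the recursion can be conservative. Unless P = NP, no polynomial-time procedure can close the gap.

**Theorem 5.** *Let $K=3$, with no covariates and with finite-valued variables whose joint law is given as a table of rational numbers satisfying Assumption 2. It is NP-hard to compute the sharp upper bound on the natural effect of $A\to M_1\to M_2\to M_3\to Y$, even to an additive error that is inverse polynomial in the size of the table.*

Zaffalon et al. (2024) proved hardness of counterfactual bounds on polytrees. In Theorem 5, the graph and the estimand are fixed, and only the numbers of categories grow.

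## 6 Concluding Remarks

With continuous mediators, the information that the data contain about a path-specific effect is described by the recursion (2), for any number of mediators. It is the recursion for the identified mediation functional, with conditional expectations replaced by optimal transport wherever a mediator appears in more than one version.

The structural equations used to prove sharpness can vary rapidly with their inputs. An investigator who rules out such behavior may obtain narrower bounds, but only by assuming more than the NPSEM. Two problems remain open. One is the identified set for arbitrary collections of paths whose families are not tree-like, for which our bounds are valid but may be conservative. The other is to find primitive conditions for the rates in Theorem 4.

# Supplementary Materials

## A Proof of Theorem 1

For any system $p=(p_1,\ldots,p_R)$ of conditional densities, write $\Gamma(p)$ for its sequential couplings. An *NPSEM for $p$* is one in which $f_k(x,i,U_k)$ has density $p_k(\cdot|x,i)$ for all $(x,i)$ and $k\le R$. The measure $\Lambda$ is defined in Section 3.

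### A.1 Domination and Conversion

**Lemma 1.** *For every $\epsilon>0$ there is a $B<\infty$ such that*

$$
\mathbb E_\gamma\,h(X,a,M_1^{t_1},\ldots,M_k^{t_k})\le\epsilon+B\int h\,d\Lambda
$$

*for all $\gamma\in\Gamma(p)$, $k\le R$, $a\in\{0,1\}$, $t_j\in T_j$ and measurable $0\le h\le1$. If the densities are bounded, this holds with $\epsilon=0$.*

*Proof.* For constants $B_j\ge1$, let $G_k$ be the event that $p_j(M_j^t|X,I^t)\le B_j$ for all $j\le k$ and $t\in T_j$. Conditioning successively on $(X,\overline Z_{k-1}),(X,\overline Z_{k-2}),\ldots$ gives

$$
\mathbb E_\gamma[h1_{G_k}]\le B_1\cdots B_k\int h\,d\Lambda.
$$

Apply this at level $k-1$ to $h=\int p_k1(p_k>B_k)\,d\nu_k$. We obtain

$$
\gamma(G_{k-1}\setminus G_k)\le|T_k|\,B_1\cdots B_{k-1}\int p_k1(p_k>B_k)\,d\Lambda.
$$

Choose $B_1,B_2,\ldots$ in turn so that each right-hand side is at most $\epsilon/R$. If the densities are bounded, each can be made zero. ∎

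**Lemma 2.** *Let $p$ and $\tilde p$ be two systems, and put $\delta_k(x,i)=\frac12\int|p_k-\tilde p_k|\,d\nu_k$. Given a sequential coupling for either system, one can construct a sequential coupling for the other, with the same $X$, such that the two versions of $\overline Z_R$ differ with probability at most*

$$
\sum_{k\le R}\sum_{t\in T_k}\mathbb E\,\delta_k(X,I^t). \tag{6}
$$

*Here the inputs are those of the version for $p$. The same holds for NPSEMs. For fixed $p$, (6) tends to zero as $\tilde p\to p$ in $L_1(\Lambda)$, uniformly over the given coupling or NPSEM.*

*Proof.* A draw $m$ from $p_k(\cdot|x,i)$ can be converted into a draw from $\tilde p_k(\cdot|x,i)$ as follows. Keep it with probability $\min\{1,\tilde p_k(m|x,i)/p_k(m|x,i)\}$, and otherwise redraw from the density proportional to $(\tilde p_k-p_k)_+$. The value changes with probability $\delta_k(x,i)$. The reverse conversion is symmetric.

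For an NPSEM, compose each $f_k$ with this conversion, using an additional independent error. For a sequential coupling, convert each copy as long as the two histories agree. Once they differ, draw the new copies independently from their required marginals.

In both cases the result has the required conditional laws. Up to the first disagreement the two sets of inputs coincide, so a union bound gives (6). The last claim follows from Lemma 1. ∎

### A.2 Exact Realization with Finite Tags

**Lemma 3.** *Suppose that there are no covariates and that $M_1,\ldots,M_R$ take finitely many values, with rational conditional probabilities $q_k$. Let the family be tree-like, and let $\gamma\in\Gamma(q)$ have rational probabilities. Then there are finite sets $\Xi_1,\ldots,\Xi_R$, with $\Xi_R$ a singleton, and an NPSEM whose $k$th variable is a value of $M_k$ together with a tag in $\Xi_k$, such that:*

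1. *at every input, the $k$th variable has law $q_k(\cdot|i)\times\mathrm{Unif}(\Xi_k)$, where $i$ is the input with its tags removed;*
2. *with tags removed, $\overline Z_R$ has law $\gamma$.*

*Proof.* We use induction on $R$; there is nothing to prove for $R=0$. Choose $N$ so that all values of $q_R$, and all conditional probabilities of $\gamma$, are multiples of $1/N$. Let $S_N$ be the group of permutations of $[N]=\{1,\ldots,N\}$.

*Step 1: The last coupling as a collection of permutations.* For each input $i$, fix a map $Q(i,\cdot)$ that sends the uniform law on $[N]$ to $q_R(\cdot|i)$. For each history $\overline z=\overline z_{R-1}$ of positive probability, fix a map $u\mapsto(h^t(\overline z,u))_{t\in T_R}$ that sends the uniform law to the conditional law of $Z_R$.

The maps $h^t(\overline z,\cdot)$ and $Q(i^t,\cdot)$ take each value equally often. Hence there are permutations $\rho_t(\overline z)\in S_N$ with

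$$
h^t(\overline z,u)=Q\big(i^t,\rho_t(\overline z)u\big). \tag{7}
$$

On histories of probability zero, let $\rho_t$ be the identity.

We will attach two tags to every copy at levels $1,\ldots,R-1$. We will also find an $S_N$-valued function $F$ of the tagged input $\tilde I^t$ such that, almost surely,

$$
\rho_t(\overline Z_{R-1})^{-1}F(\tilde I^t)\quad\text{is the same for all }t\in T_R. \tag{8}
$$

The tagged process is generated level by level. At level $j$ we draw $Z_j$ from $\gamma(\cdot|\overline Z_{j-1})$, then the first tags, and then the second tags.

*Step 2: The first tag lets each copy reveal its whole level.* For $s\in T_j$, fix a map $D_j^s(\overline z_{j-1},m,\cdot)$ that sends the uniform law on $[N]$ to the conditional law of $Z_j$ given $\overline Z_{j-1}=\overline z_{j-1}$ and $M_j^s=m$. Define it arbitrarily when the conditioning event is null.

Draw $\xi_j^s$ uniformly from $\{\xi:D_j^s(\overline Z_{j-1},M_j^s,\xi)=Z_j\}$. Given $M_j^s$ and all earlier levels with their tags, $\xi_j^s$ is uniform on $[N]$. Put $W_j^s=(M_j^s,\xi_j^s)$, with values in a finite set $\mathcal W_j$. By construction,

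$$
Z_j=D_j^s(\overline Z_{j-1},W_j^s)\qquad\text{for every }s\in T_j. \tag{9}
$$

*Step 3: The second tag is a table of permutations.* The second tag of copy $s\in T_j$ is a function

$$
\beta_j^s:\mathcal W_{j+1}\times\cdots\times\mathcal W_{R-1}\to S_N.
$$

For $j=R-1$, this is a single permutation. We also use two nonrandom tables $\beta_0^0$ and $\beta_0^1$ at level zero. For a tagged input $\tilde\imath=(a,(w_1,\beta_1),\ldots,(w_{R-1},\beta_{R-1}))$, define the ordered product

$$
F(\tilde\imath)=\beta_0^a(w_1,\ldots,w_{R-1})\,\beta_1(w_2,\ldots,w_{R-1})\cdots\beta_{R-1}.
$$

We now choose the tables at level $j$. Let $\{t,t'\}$ be an edge of the spanning tree on $T_R$ whose label is at level $j$, so that $t_l=t'_l$ for $l>j$. For any $w=(w_{j+1},\ldots,w_{R-1})$, extend the realized history $\overline Z_j$ to a history $\overline z(w)$ by setting

$$
z_l=D_l^{t_l}(\overline z_{l-1},w_l),\qquad l=j+1,\ldots,R-1.
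$$

Put

$$
C_t(w)=\rho_t(\overline z(w))^{-1}\prod_{l=0}^{j-1}\beta_l^{t_l}\big(W_{l+1}^{t_{l+1}},\ldots,W_j^{t_j},w\big),
$$

and define $C_{t'}(w)$ in the same way, with the same $\overline z(w)$. These quantities are known before the level-$j$ tables are drawn. We require

$$
C_t(w)\,\beta_j^{t_j}(w)=C_{t'}(w)\,\beta_j^{t'_j}(w)\qquad\text{for all }w. \tag{10}
$$

The level-$j$ labels are distinct and form a forest on $T_j$. Choose a root in each component of this forest, including isolated vertices. Give each root an independent, uniformly distributed table; at level zero, use the identity table. Equation (10) then determines all other tables, and no conflict arises because there are no cycles.

Each table is obtained from that of its root by left multiplication by known permutations. Hence, for $j\ge1$, each $\beta_j^s$ is uniform given everything drawn before the level-$j$ tables. At level zero, the tables are nonrandom, as required.

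To verify (8), evaluate (10) at the realized value $w=(W_l^{t_l})_{l>j}$. By (9), $\overline z(w)=\overline Z_{R-1}$. The factors of $F(\tilde I^t)$ and $F(\tilde I^{t'})$ at levels above $j$ are identical. Multiplying (10) on the right by these factors gives

$$
\rho_t(\overline Z_{R-1})^{-1}F(\tilde I^t)=\rho_{t'}(\overline Z_{R-1})^{-1}F(\tilde I^{t'}).
$$

This holds on every edge of a spanning tree, which proves (8).

*Step 4: Induction.* By Steps 2 and 3, the tagged process on levels $1,\ldots,R-1$ is a rational sequential coupling on the same tree-like family. Its conditional probabilities are $q_j$ times uniform laws for the two tags. The induction hypothesis realizes it by an NPSEM, possibly after adding further uniform tags. Append the equation

$$
f_R(\tilde\imath,U_R)=Q\big(i,F(\tilde\imath)U_R\big),\qquad U_R\sim\mathrm{Unif}[N],
$$

which ignores those further tags.

At every input, $F(\tilde\imath)U_R$ is uniform, so property 1 holds. Let $\sigma$ be the common permutation in (8). By (7), $M_R^t=h^t(\overline Z_{R-1},\sigma U_R)$ for all $t\in T_R$. Given the earlier levels, $\sigma U_R$ is uniform. Thus $Z_R$ has the conditional law prescribed by $\gamma$, and property 2 holds. ∎

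### A.3 Completion of the Proof

*Part 1.* In a compatible NPSEM, positivity implies that $f_k(x,i,U_k)$ has density $p_k(\cdot|x,i)$ outside a $\Lambda$-null set. Suppose that $(X,\overline Z_{k-1})$ is a sequential coupling. By Lemma 1, each $(X,I^t)$ avoids this null set almost surely. Since $U_k$ is independent of $(X,\overline Z_{k-1})$, Definition 1 holds at level $k$. Induction gives the inclusion.

The same argument gives $\psi_t=\mathbb E[\mu(X,I^t)]$, and hence justifies (3). It also shows that we may redefine the equations on null sets to obtain an NPSEM for $p$.

The set $\Gamma$ is tight by Lemma 1. Apart from the fixed marginal of $X$, it is defined by the equations

$$
\mathbb E_\gamma\Big[h_1(X,\overline Z_{k-1})\Big\{h_2(M_k^t)-\int h_2\,p_k(\cdot|X,I^t)\,d\nu_k\Big\}\Big]=0
$$

for bounded continuous $h_1,h_2$. By Scheffé's lemma, $p_k(\cdot|x,i)$ is continuous in total variation, so these integrands are bounded and continuous. Thus $\Gamma$ is convex and closed, and therefore compact.

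*Part 2.* Fix $\gamma\in\Gamma$, a bounded continuous vector-valued $c$, and $\epsilon>0$. It suffices to find a compatible NPSEM with $|\mathbb E c-\mathbb E_\gamma c|\le C\epsilon$, where $C$ depends only on $c$.

*Discretization.* By tightness, a product of compact sets has probability at least $1-\epsilon$ under every member of $\Gamma$. On this product, $c$ is uniformly continuous. We can therefore partition the spaces of $X$ and each $M_k$ into finitely many Borel cells, and find a function $\tilde c$ of the cells, such that $|\tilde c|\le\sup|c|$ and $\mathbb E_{\gamma'}|c-\tilde c|\le C\epsilon$ for all $\gamma'\in\Gamma$.

Refine these partitions along a sequence that generates the Borel sets. By martingale convergence, the averages of $p_k$ over product cells converge to $p_k$ in $L_1(\Lambda)$. Merge null cells into other cells, and perturb the cell probabilities to rational numbers. Writing $[\cdot]$ for cells, we obtain densities

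$$
\tilde p_k(m|x,i)=\frac{q_k([m]\mid[x],[i])}{\nu_k([m])},
$$

with $q_k$ rational, for which (6) is at most $\epsilon$.

Use Lemma 2 to convert $\gamma$ into a member of $\Gamma(\tilde p)$. Given $[X]$, the cells of its copies form a sequential coupling for $q$. Such couplings form a polytope defined by rational linear constraints, in which rational points are dense. For each $[X]$, choose a rational point within $\epsilon$ in total variation, and apply Lemma 3.

*Embedding the tags.* For $k\le R-1$, the measure $\nu_k$ has no atoms. We can therefore split each cell into $|\Xi_k|$ subcells of equal measure, one for each tag. This splitting may depend on $[X]$, which enters every equation. At level $R$ no splitting is needed.

Define the $k$th equation as follows. Read the cell and tag of each earlier mediator from its subcell. Apply the equation from Lemma 3 to obtain a cell and a tag. Then use an additional independent error to draw from $\nu_k$ restricted to the corresponding subcell. By property 1 of Lemma 3, this is an NPSEM for $\tilde p$. By property 2, the cells of its copies have the chosen law.

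*Restoring the observed law.* Use Lemma 2 to convert this model into an NPSEM for $p$. Add equations for $A$ and for the variables after $M_R$ that have the observed conditional laws. The result is exactly compatible with $P$. The law of its cells is within $3\epsilon$ in total variation of their law under $\gamma$. Together with the choice of $\tilde c$, this proves the claim. ∎

## B Proofs of Theorems 2 and 3

*Proof of Theorem 2.* We first check that the $V_k^\pm$ are bounded and continuous. Suppose this holds at level $k$. Each set $\Pi_k(x,\overline z_{k-1})$ is weakly compact, so the maximum in (2) is attained.

Along a convergent sequence of histories, the marginals converge in total variation. The conversion in Lemma 2 then shows that the sets $\Pi_k$ converge in Hausdorff total variation distance. The integrands converge uniformly on compact sets, and the limiting set $\Pi_k$ is tight. Hence the maxima converge.

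The correspondence $\Pi_k$ is thus continuous with nonempty compact values, and the objective is continuous. The measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19) provides a measurable choice of maximizer.

For every $\gamma\in\Gamma$, the conditional law of $Z_k$ belongs to $\Pi_k$. Therefore $\mathbb E_\gamma V_k^+\le\mathbb E_\gamma V_{k-1}^+$, with equality if the maximizer is used. It follows that $\theta^+=\max_{\gamma\in\Gamma}\mathbb E_\gamma c$. Likewise, $\theta^-$ is the minimum. Theorem 1 now gives validity and, under the additional conditions, shows that $\theta^\pm$ are the supremum and infimum of the identified set.

To see that this set is an interval, take two NPSEMs for $p$, with independent errors. At each level, use the first equation with probability $s$ and the second otherwise, according to an independent coin included in the error. This gives a compatible NPSEM in which $\mathbb E c$ is a polynomial in $s$ joining the two original values.

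For vector-valued $c$, Theorem 1 shows that the closure of the identified set is $\{\mathbb E_\gamma c:\gamma\in\Gamma\}$. This set is compact and convex, and its support function is $b\mapsto\theta^+(b^\top c)$. ∎

*Proof of Theorem 3.* The integral of an additive function depends only on the marginals. If the stated condition holds, backward induction therefore gives $V_k^+=V_k^0=V_k^-$ for $x$ in the support of $P_X$.

Conversely, suppose that $\theta^+=\theta^-$. Let $\gamma_0$ be the sequential coupling that uses the product measure at each step. Then $V_k^-\le V_k^0\le V_k^+$ and

$$
\theta^-\le\mathbb E_{\gamma_0}V_k^-\le\mathbb E_{\gamma_0}V_k^+\le\theta^+.
$$

By positivity, the support of $\gamma_0$ contains every history with $x$ in the support of $P_X$. Continuity gives $V_k^-=V_k^0=V_k^+$ at all these histories.

Fix such a history, and put $v=V_k^0(x,\overline z_{k-1},\cdot)$. All members of $\Pi_k$ give $v$ the same integral. Let $\lambda_0\in\Pi_k$ be the product measure, and define

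$$
v^\perp=v-\sum_{t\in T_k}\mathbb E_{\lambda_0}[v|M_k^t]+(|T_k|-1)\,\mathbb E_{\lambda_0}v.
$$

This function is bounded and continuous, and has conditional mean zero given any one copy. Thus $(1+sv^\perp)\lambda_0\in\Pi_k$ for small $s$. It follows that

$$
0=\int vv^\perp\,d\lambda_0=\int(v^\perp)^2\,d\lambda_0.
$$

Since $\lambda_0$ has full support, $v^\perp$ vanishes identically, and $v$ is additive. ∎

## C Proof of Theorem 4

Condition on the training data. Regard $\hat\gamma$ as a joint law by giving $X$ its true distribution. Put $\Delta_k=p_k-\hat p_k$ for $k\le K$, and $\Delta_{K+1}=\mu-\hat\mu$.

Take expectations under $\gamma$ in the fitted version of (4). This gives

$$
\mathbb E_\gamma\hat V_k^+\le\sum_{t\in T_k}\mathbb E_\gamma\int\hat\phi_k^t\,p_k(\cdot|X,I^t)\,d\nu_k
=\mathbb E_\gamma\hat V_{k-1}^++\langle r_k[\gamma,\hat\phi],\Delta_k\rangle.
$$

Also, $\theta^+=\mathbb E_\gamma\hat V_K^++\langle r_{K+1}[\gamma,\hat\phi],\Delta_{K+1}\rangle$. Summing over $k$ gives the upper inequality below. Exchanging the true and fitted functions gives the lower one:

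$$
\sum_{k=1}^{K+1}\langle r_k[\hat\gamma,\phi],\Delta_k\rangle\le\theta^+-\mathbb E\hat V_0^+(X)\le\sum_{k=1}^{K+1}\langle r_k[\gamma,\hat\phi],\Delta_k\rangle.
$$

On the other hand, conditioning on $(X,H_k)$ in each term of $\hat\varphi$ gives

$$
P\hat\varphi-\mathbb E\hat V_0^+(X)=\sum_{k=1}^{K+1}\langle\hat r_kg_k/\hat g_k,\Delta_k\rangle.
$$

By Lemma 1 with $\epsilon=0$, all the $r_k$ are uniformly bounded. Subtracting the last two displays and applying the Cauchy–Schwarz inequality proves the bias bound.

The $d_k$ and $\hat\varphi$ are uniformly bounded, so Chebyshev's inequality gives the rest of part 1. Finally, $P\varphi=\theta^+$, and in each fold

$$
\mathbb P_n\hat\varphi-\theta^+=(\mathbb P_n-P)\varphi+(\mathbb P_n-P)(\hat\varphi-\varphi)+(P\hat\varphi-\theta^+),
$$

where $\mathbb P_n$ averages over that fold. Under the conditions of part 2, the second term is $o_p(n^{-1/2})$ by the conditional Chebyshev inequality, and the third by part 1. Averaging over folds, the central limit theorem gives the limit law. The law of large numbers and $P(\hat\varphi-\varphi)^2=o_p(1)$ give consistency of the sample variance. ∎

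## D Proofs of Corollaries 1 and 2

*Families of width at most three are tree-like.* The claim is immediate when $|T_k|\le2$. For three terms, let $j$ be the last coordinate at which they do not all agree. If their $j$th coordinates are distinct, any spanning tree has two distinct labels that form a path. Otherwise, exactly two terms agree at $j$. Join these two, giving a label below level $j$, and join one of them to the third, giving a label at level $j$.

*Proof of Corollary 1.* The PSE of a subgraph involves only the untreated and starred copies of each mediator, so its family has width at most two. A difference of two such effects has width at most three.

When $K\le3$, we have $R\le2$ and $|T_1|\le2$. Each potential outcome contains at most two copies of $M_2$, one for each path from $M_2$ to $Y$. Switching a single path changes at most one of these. Hence $|T_2|\le3$. Theorem 2 applies in all cases. ∎

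*Proof of Corollary 2.* The depth-first order also orders the paths ending at any mediator $M_k$. Let $T_k$ consist of the terms that assign 1 to an initial segment of these paths. Appending a later vertex preserves the order among the paths ending at $M_j$. Thus every argument of such a term is again of this form. The $T_k$ therefore form a family, and it contains the arguments of all the terms in (5).

Join consecutive terms of $T_k$. The resulting spanning tree has one edge for each path $\omega$ ending at $M_k$. Let the vertex before $M_k$ on $\omega$ have index $j$, with $j=0$ for $A$. The two terms of this edge differ only in coordinate $j$. Their label is the pair of consecutive terms in $T_j$ that switches on $\omega$ with its last vertex removed. Different paths give different labels, and all level-$j$ labels lie in a single chain. The family is therefore tree-like.

For the natural effects, let $T_k$ contain the zero assignment and the assignments that give 1 to exactly one path. Join each of the latter to the zero assignment. The same argument applies, with stars in place of chains. ∎

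## E Proof of Theorem 5

We reduce from graph 3-colorability. Take a graph with vertex set $V$ and no isolated vertices. Let $D$ contain both orientations of each edge, and put $\epsilon=1/(20|D|)$.

Let $A$ be a fair coin. Independently of $A$, let $M_1\in V\cup D$ have mass $\deg(v)/(2|D|)$ at each vertex $v$ and mass $1/(2|D|)$ at each arc. Both $M_2$ and $M_3$ take values in $(V\cup D)\times\mathbb Z_3$, and we call the second coordinate a color.

First consider the noiseless system in which $M_2$ is $M_1$ with a uniform color, and $M_3=M_2$. Write $c$ for the color of $M_2$, and $M_3=(m',c')$. Set $Y=1$ if, for some arc $e=(u,v)$, either

- $M_1=e$, $m'=u$ and $c=c'$; or
- $M_1=v$, $m'=e$ and $c\ne c'$.

Set $Y=0$ otherwise.

In any NPSEM for this system, $M_2(0,m)=(m,C(m))$, where $C$ is a random coloring independent of $(M_1^0,M_1^1)$. The outcome $Y^*$ with the serial path switched on is given by the rule above, with $M_1=M_1^0$, $m'=M_1^1$, $c=C(M_1^0)$ and $c'=C(M_1^1)$.

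Suppose that the graph is 3-colorable. Shift a proper coloring by a uniform element of $\mathbb Z_3$, and give each arc $(u,v)$ the color of $u$. For each $e=(u,v)$, let $(M_1^0,M_1^1)$ have mass $1/(2|D|)$ at each of $(e,u)$ and $(v,e)$. All marginals are correct, and $Y^*=1$ almost surely.

Suppose instead that the graph is not 3-colorable. For every realization of $C$, some arc $e=(u,v)$ has $C(u)=C(v)$. If $C(e)\ne C(u)$, then $Y^*=0$ whenever $M_1^0=e$. Otherwise, $Y^*=0$ whenever $M_1^1=e$. Each of these events has probability $1/(2|D|)$, so $\mathbb E Y^*\le1-10\epsilon$.

Now mix the conditional laws of $M_2$ and $M_3$ with the uniform law, giving the latter weight $\epsilon$. The resulting $P$ satisfies Assumption 2 and has a table of polynomial size. The outcome $Y^*$ involves two copies of $M_2$ and one of $M_3$. By (6), passing between the two systems changes the supremum of $\mathbb E Y^*$ by at most $3\epsilon$.

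This supremum is therefore at least $1-3\epsilon$ if the graph is 3-colorable, and at most $1-7\epsilon$ otherwise. Since $\mathbb E[Y(0)]$ is computable from the table, an approximation of the sharp upper bound to within $\epsilon$ decides 3-colorability. ∎
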